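\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\bG}{\mathbf G}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\EE}{\mathbb E}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\OO}{\operatorname{O}}
\let\vhi=\varphi
\let\la=\lambda
\let\eps=\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{conjA}[thmA]{Conjecture}
\newtheorem{corA}[thmA]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Willems' conjecture for odd primes]
{Willems' conjecture for the prime $3$\\ and for all large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Willems conjectured that the squares of the degrees of the irreducible
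$p$-Brauer characters of a finite group $G$ add up to at least $|G|_{p'}$.
Malle proved this for $p=2$. We prove it for $p=3$ and for every prime
$p>10^{17}$. More precisely, we verify Tong-Viet's condition for all pairs of a
quasi-simple group and an odd prime outside an explicit finite set. The main
step is the construction of characters of defect zero and very large degree for
symmetric groups and their double covers.
\end{abstract}

\maketitle

\section{Introduction}

The order of a finite group $G$ is the sum of the squares of its irreducible
complex character degrees. For a prime $p$, the corresponding sum
$$s(G):=\sum_{\vhi\in\IBr(G)}\vhi(1)^2$$
over the irreducible $p$-Brauer characters is the dimension of $kG/J(kG)$, where
$k=\overline{\mathbb F}_p$. Willems \cite{Wi05} predicted that it is never
smaller than the index of a Sylow $p$-subgroup:

\begin{conjA}[Willems]   \label{conj:W}
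 For every finite group $G$ and every prime $p$ we have $s(G)\ge|G|_{p'}$.
\end{conjA}

He settled $p$-solvable groups and groups of Lie type in characteristic~$p$.
Malle \cite{Ma21} proved the conjecture for $p=2$, and to our knowledge this has
remained the only prime for which it is known. Variants for single blocks are
studied in \cite{HW07,LZ26}. Our main result covers all but finitely many primes:

\begin{thmA}   \label{thm:main}
 Conjecture~\ref{conj:W} holds for all finite groups if $p=3$ or $p>10^{17}$.
\end{thmA}

Like Malle, we start from the work of Tong-Viet \cite{TV20}, who reduced
Conjecture~\ref{conj:W} to the following statement. For a central character
$\theta$ we write $s(G|\theta)$ for the part of $s(G)$ coming from the Brauer
characters above $\theta$.

\begin{conjA}[Tong-Viet]   \label{conj:TV}
 If $G$ is quasi-simple, $p\nmid|Z(G)|$ and $\theta\in\Irr(Z(G))$ is faithful,
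 then $s(G|\theta)\ge|G/Z(G)|_{p'}$.
\end{conjA}

Sporadic groups, the Tits group and exceptional covers of groups of Lie type
were checked in \cite[Prop.~2.1]{TV20}. Groups of Lie type in non-defining
characteristic, and many of them in defining characteristic, are treated in
\cite{Ma21}. For odd $p$ this leaves several infinite families of classical
groups, as well as the alternating groups and their double covers. We show:

\begin{thmA}   \label{thm:qs}
 Let $p$ be odd and put $\nu(p):=\max\{2p,\lceil(p-1)^2/32\rceil\}$. Then
 Conjecture~\ref{conj:TV} holds for $G$ at $p$, except possibly when $G$ is
 $\fA_n$ or $2.\fA_n$ with
 $$5\le p<10^{17}\qquad\text{and}\qquad \nu(p)\le n<10^6p^4.$$
\end{thmA}

We have not settled these finitely many pairs $(n,p)$, so
Conjecture~\ref{conj:W} stays open for $5\le p<10^{17}$. The constants have not
been optimised. For arbitrary primes we obtain:

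\begin{corA}   \label{cor:all}
 {\rm(a)} Conjecture~\ref{conj:W} holds at $p$ for every finite group with no
 section isomorphic to $\fA_{\nu(p)}$.\par
 {\rm(b)} There is an absolute constant $C$ such that $s(G)\ge|G|/|G|_p^{\,C}$
 for all finite groups $G$ and all primes $p$.
\end{corA}

Most of the work concerns alternating groups. For $p=2$, Malle uses two explicit
series of characters that stay irreducible modulo~$2$. For large $p$ we may lose
only a factor of about $p^{n/p}$ against $n!$, and this requires partitions very
close to the limit shape of Logan--Shepp \cite{LS77} and Vershik--Kerov
\cite{VK85}. We construct $p$-cores of nearly prescribed size close to that
shape, in a way that handles $\fS_n$ and $2.\fS_n$ at once.

Section~\ref{sec:prelim} recalls the reduction. Section~\ref{sec:def} gives a
uniform proof for all groups of Lie type in defining characteristic. In
Section~\ref{sec:cross} we repair one estimate in the published argument for
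non-defining characteristic. Section~\ref{sec:alt} deals with alternating
groups.

\section{Preliminary results}   \label{sec:prelim}

The case $C=1$ of the next statement is Tong-Viet's reduction
\cite[Prop.~1.1]{TV20}. We include the proof because we need it for all $C$.

\begin{prop}   \label{prop:red}
 Let $G$ be a finite group and $C\ge1$. Suppose that
 $s(L|\theta)\ge|S|/|S|_p^C$ whenever $L$ is quasi-simple, $p\nmid|Z(L)|$,
 $S=L/Z(L)$ is a section of $G$, and $\theta\in\Irr(Z(L))$ is faithful. Then
 $s(G)\ge|G|/|G|_p^C$.
\end{prop}

\begin{proof}
We show by induction on $|G|$ that $\dim A/J(A)\ge|G|/|G|_p^C$ for every twisted
group algebra $A$ of $G$ over $k$. If $G$ is cyclic then $A\cong kG$ and this is
clear. If $G$ is non-abelian simple, it is the hypothesis.

Otherwise let $1<K<G$ be normal, and let $V$ be a simple module for the
subalgebra belonging to $K$, with stabiliser $T$ in $G$. By Clifford theory the
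simple $A$-modules above $V$ have dimensions $|G:T|\dim V\dim W$, where $W$ runs
over the simple modules of a twisted group algebra of $T/K$. By induction their
squares add up to at least $|G:T|(\dim V)^2\,|G/K|/|G/K|_p^C$. The orbit of $V$
has length $|G:T|$. Now sum over the orbits and apply induction to $K$.
\end{proof}

Conjecture~\ref{conj:TV} holds if the Sylow $p$-subgroups of $G$ are cyclic
\cite[Lemma~2.2]{Ma21}. We also use freely that distinct characters of
$p$-defect zero yield distinct irreducible Brauer characters.

\section{Groups of Lie type in defining characteristic}   \label{sec:def}

Let $\bG$ be a simple, simply connected algebraic group with a Steinberg
endomorphism $F$. The projective modules used below are classical, see
\cite{Hu06}. Together with the Cauchy--Schwarz inequality they make any knowledge
of individual degrees unnecessary.

\begin{thm}   \label{thm:def}
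 Let $\bG$ have characteristic $p$, and put $G=\bG^F$. Then
 $s(G|\theta)\ge|G/Z(G)|_{p'}$ for all $\theta\in\Irr(Z(G))$.
\end{thm}

\begin{proof}
Suzuki and Ree groups have trivial centre, and for them the Steinberg character
suffices \cite[Exmp.~2.3(a)]{Wi05}. Otherwise $F$ defines an
$\mathbb F_q$-structure, and the simple $kG$-modules are the $L(\la)$ with
$q$-restricted highest weight $\la$. Let $\omega$ be $q-1$ times the sum of the
fundamental weights. The Steinberg module $\mathrm{St}=L(\omega)$ is a Weyl
module for $\bG$. As a $kG$-module it is projective of dimension $|G|_p$, and
$Z(G)$ acts trivially on it.

If $\la$ is $q$-restricted, so is $\omega-\la$. The module
$L(\la)\otimes L(\omega-\la)$ has a maximal vector of weight $\omega$, so it
contains $\mathrm{St}$. Hence $L(\la)$ is a quotient of the projective module
$\mathrm{St}\otimes L(\omega-\la)^*$. In particular $L(\la)$ and
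$L(\omega-\la)^*$ have the same central character. We obtain a permutation
$\vhi\mapsto\vhi'$ of the irreducible Brauer characters above $\theta$ such that
the projective indecomposable character $\Phi_\vhi$ satisfies
$\Phi_\vhi(1)\le|G|_p\,\vhi'(1)$. Summing over these $\vhi$ gives
$$|G/Z(G)|=\sum_\vhi\vhi(1)\Phi_\vhi(1)\le|G|_p\sum_\vhi\vhi(1)\vhi'(1)
  \le|G|_p\,s(G|\theta),$$
as claimed.
\end{proof}

\section{The non-defining characteristic case}   \label{sec:cross}

The following result is contained in \cite[Thm.~4.3]{Ma21}. The proof there uses
that non-cyclic Sylow subgroups of a classical group of rank $n$ have order at
least $(n+1)^2$. This can fail for odd $p$, for example for $\SL_5(2)$ and
$p=3$. We therefore redo that step.

\begin{thm}[Malle]   \label{thm:cross}
 Conjecture~\ref{conj:TV} holds for quasi-simple groups of Lie type at all odd
 non-defining primes $p$.
\end{thm}

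\begin{proof}
By the other steps of the proof of \cite[Thm.~4.3]{Ma21} we may assume that $G$
is a central quotient of a classical group $\bG^F$ over $\mathbb F_q$, different
from $\SU_3(3)$, $\SU_4(2)$, $\Sp_4(2)$, $\Sp_6(2)$ and $\OO_8^\pm(2)$, and that
a Sylow $p$-subgroup $P$ of $G$ is non-cyclic. It is shown there that one of the
two maximal tori $T$ in \cite[Table~1]{Ma21} has $|T|_p=|Z(\bG^F)|_p$, and that
it suffices to prove for such a $T$ that
\begin{equation}   \label{eq:torus}
 |P|\ge\beta\gamma,\qquad\text{where }\ \beta=\frac{|T|}{n_{\rm reg}(T)},\quad
 \gamma=\frac{|T|\,|\bG^F|_q}{|\bG^F|_{q'}}.
\end{equation}
Here $n_{\rm reg}(T)$ counts the regular semisimple classes meeting $T$. The
bounds for $\beta$ below are those of that table. The bounds for $\gamma$ follow
from the order formulas. We put $\Pi(x)=\prod_{i\ge1}(1-x^{-i})^{-1}$, so that
$\Pi(2)<3.47$, $\Pi(3)<1.79$, $\Pi(4)<1.46$ and $\Pi(9)<1.15$.

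For $\SL_n(q)$ and $\SU_n(q)$ let $d$ be the order of $q$, respectively $-q$,
modulo $p$. Put $w=\lfloor n/d\rfloor$ if $d>1$, and $w=n-1$ if $d=1$. For the
other types let $n$ be the rank, $w$ the $p$-rank, and $e\le(p-1)/2$ the order of
$q^2$ modulo $p$. Then $n\le(w+1)e$, with strict inequality in types $B_n,C_n$.
In all cases $w\ge2$ and $|P|\ge p^w\,w!_p$. So whenever $\beta\le(w+1)(p-1)$ it
is enough to have
$$\gamma\le u:=\frac{p^w\,w!_p}{(w+1)(p-1)}.$$
We have $u>7$ for $w\ge3$. For $w=2$ we have $u\ge1.5,\ 2,\ 2.7,\ 4$ when
$p=3$, $p=5$, $p=7$, $p\ge11$ respectively.

For $\SU_n(q)$ we have $\beta\le n+1$ and $\gamma\le\Pi(q^2)$, which suffices.

For $\SL_n(q)$ we have $\beta\le n+1$ and $\gamma\le\Pi(q)$. This leaves $q=w=2$
and $p\le7$. If $p=7$ then $n\le8$ and \eqref{eq:torus} holds. If $p=5$ then
$8\le n\le11$. For $n\ne9$ the torus of order $2^{n-1}-1$ has
$\beta\gamma\le1.74n<25$. For $n=9$ the tori of orders $511$ and $381$ give $56$
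and $18$ irreducible Deligne--Lusztig characters of defect zero, of degrees
$|G|_{2'}/511$ and $|G|_{2'}/381$. Their squared degrees add up to more than
$|G|/25$. If $p=3$ then $n\in\{4,5\}$, and the claim is read off from
\cite{JLPW}.

In types $D_n$ and ${}^2\!D_n$ we have $\beta\le2n$ and
$$\gamma\le(1+q^{-1})(1+q^{-3})(1-q^{-4})^{-1}\Pi(q^2).$$
So $\gamma<2.7$, and $\gamma<2$ for $q\ge3$. As $w\ge3$ when $p=3$, only
$\OO_{10}^\pm(2)$ and $\OO_{12}^+(2)$ with $p=5$ remain. There the torus of order
$31$ or $33$ has $\gamma<1.5$.

In types $B_n$ and $C_n$ the tori of order $q^n+1$, and $q^n-1$ for odd $n$,
satisfy $\beta\gamma\le(2n+2)\Pi(q^2)$, which suffices. So assume that $n$ is
even and $p\mid q^n+1$. Then $p\ge5$, and $w=n/e\ge3$ is odd. The torus of order
$(q^{n-1}-1)(q+1)$ has $\beta\le4n(q+1)/(q-1)$ and
$\gamma\le(1+q^{-1})\Pi(q^2)$. Thus $\beta\gamma<27n$, and $\beta\gamma<13n$ for
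$q\ge3$. Since $|P|/n\ge2p^w/(w(p-1))$, only $\Sp_{12}(2)$ with $p=5$ is left.
That case is checked directly in \cite{Ma21}.
\end{proof}

\section{Alternating groups}   \label{sec:alt}

In this section $p$ is odd. The exceptional covers of $\fA_6$ and $\fA_7$ have
cyclic Sylow $p$-subgroups if their centre is a $p'$-group, so only $\fA_n$ and
$2.\fA_n$ need attention. We use a parameter $\eps\in\{1,2\}$. For $\eps=1$ we
consider characters of $\fS_n$, labelled by partitions. For $\eps=2$ we consider
spin characters of $2.\fS_n$, labelled by strict partitions. See
\cite{JK81,HH92} for the degree formulas and branching rules.

Let $s_\eps(n)$ be the sum of the squared degrees of the corresponding
irreducible Brauer characters, and put $N=\eps n$. As $p$ is odd, Clifford
theory shows that $s_\eps(n)$ is twice the analogous sum for $\fA_n$ or
$2.\fA_n$. So Conjecture~\ref{conj:TV} becomes
\begin{equation}   \label{eq:W}
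 n!/s_\eps(n)\le n!_p.
\end{equation}
The radical of an algebra meets a subalgebra in a nilpotent ideal. Hence
$s_\eps(n)$ is non-decreasing in $n$.

Let $\la$ be a strict partition of $m$ with $\ell$ parts, and put
$$S(\la)=\{\la_1,\dots,\la_\ell\}\cup
  \{-x\mid x\in\mathbb Z_{>0}\text{ is not a part of }\la\}.$$
This is the set $\{\mu_i-i\mid i\ge1\}$ for a partition $\mu$ of $M=2m$ with
$\la_1$ rows, the \emph{double} of $\la$. The hook lengths of $\mu$ are the
differences $x-y>0$ with $x\in S(\la)$ and $y\notin S(\la)$. The largest is
$2\la_1$, and their product is
$$H(\la)=2^\ell\Big(\prod_i\la_i!\prod_{i<j}
  \frac{\la_i+\la_j}{\la_i-\la_j}\Big)^2.$$
The character $\chi^\mu$ has degree $M!/H(\la)$. By Schur's formula, the squared
degrees of the one or two spin characters labelled by $\la$ add up to
$2^mm!^2/H(\la)$. If $p\nmid H(\la)$, all these characters have defect zero, so
\begin{equation}   \label{eq:double}
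 s_1(M)\ge M!^2/H(\la)^2\qquad\text{and}\qquad s_2(m)\ge2^mm!^2/H(\la).
\end{equation}
By the symmetry of $S(\la)$, we have $p\nmid H(\la)$ as soon as $x-p\in S(\la)$
for every part $x$ of $\la$.

\subsection{Small degrees}
We begin with the first row estimate of Vershik and Kerov \cite{VK85}, which
carries over to strict partitions.

\begin{prop}   \label{prop:small}
 Inequality~\eqref{eq:W} holds if $4\sqrt N\le p-1$.
\end{prop}

\begin{proof}
We may assume $n\ge p$. Let $d_\la^2$ be the sum of the squared degrees of the
characters labelled by $\la$, and give $\la\vdash m$ the probability
$d_\la^2/m!$. Suppose $\la$ arises from $\mu$ by adding a node. Put
$c_{\mu\la}=1$ if the node starts a new row, and $c_{\mu\la}=\sqrt\eps$
otherwise. The branching rules say that $d_\la=\sum_\mu c_{\mu\la}d_\mu$ and
$md_\mu=\sum_\la c_{\mu\la}d_\la$. So the weights $c_{\mu\la}d_\mu d_\la/m!$
couple the distributions for $m-1$ and $m$.

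By Cauchy--Schwarz, the added node lies in the first row with probability at most
$\sqrt{\eps\,(m-1)!\,m!}/m!=\sqrt{\eps/m}$. Hence $\EE(\la_1)\le2\sqrt N$ for
$\la\vdash n$. Let $h$ be $\la_1$ plus the number of rows if $\eps=1$, and
$h=2\la_1$ if $\eps=2$. Then $\EE(h)\le4\sqrt N\le p-1$, so $h<p$ with
probability at least $1/p$. Partitions with $h<p$ label characters of defect
zero. Thus $s_\eps(n)\ge n!/p$.
\end{proof}

\subsection{Cores close to the limit shape}
For $\tau>0$ put $\rho(x)=\frac1\pi\arccos\frac x{2\tau}$ on $[-2\tau,2\tau]$,
with $\rho=1$ to the left and $\rho=0$ to the right of this interval. For a
strict partition $\la$ let $\eta$ be the function equal to $1$ on the unit
intervals centred at the elements of $S(\la)$, to $\frac12$ on
$[-\frac12,\frac12]$, and to $0$ elsewhere. Assume that
$\la_1+\frac12\le2\tau$. As $\eta-\rho$ is odd, the function
$$\delta(x)=\int_x^\infty(\eta-\rho)$$
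is even and vanishes outside $[-2\tau,2\tau]$.

For a Lipschitz function $f$ of compact support let
$$Q(f)=-\iint f'(x)f'(y)\log|x-y|\,dx\,dy
  =2\pi^2\int|\xi|\,|\hat f(\xi)|^2\,d\xi,$$
where $\hat f(\xi)=\int f(x)e^{-2\pi i\xi x}dx$. Thus $\sqrt Q$ is a norm, and by
Cauchy--Schwarz
\begin{equation}   \label{eq:Q}
 Q(f)\le\pi\|f\|_2\,\|f'\|_2.
\end{equation}
Part (c) of the next lemma is a form of the hook integral formula of
\cite{LS77,VK85}.

\begin{lem}   \label{lem:hook}
 Let $M=2|\la|$ and $t\ge\max\{\tau,100\}$. Then
 \begin{itemize}
  \item[(a)] $M+\frac18=\tau^2+\int\delta$;
  \item[(b)] $\|\delta'\|_2^2\le8t/\pi^2+2\|\delta\|_\infty$;
  \item[(c)] $2\log H(\la)\le M\log M-M+Q(\delta)+0.8\,t$.
 \end{itemize}
\end{lem}

\begin{proof}
We have $\int\delta=2\int_0^\infty x(\eta-\rho)\,dx$, which gives (a). For (b),
note that $\eta^2\le\eta$ implies
$(\eta-\rho)^2\le\rho(1-\rho)+(1-2\rho)(\eta-\rho)$. The first summand has
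integral $8\tau/\pi^2$. The second has integral
$-2\int\rho'\delta\le2\|\delta\|_\infty$.

For (c) consider
$$J=2\iint_{x>y}\eta(x)(1-\eta(y))\log\frac{x-y}\tau\,dx\,dy.$$
Let $U,U'$ be independent and uniform on $[0,\pi]$, and put $X=2\tau\cos U$ and
$X'=2\tau\cos U'$. Then $\rho(x)$ is the probability that $X>x$. Substitute
$\eta=\rho-\delta'$ in $J$. The quadratic term is $Q(\delta)$. The linear term is
$-2\int\delta'V$, where
$$V(x)=\EE\big((x-X)(\log(|x-X|/\tau)-1)\big).$$
It vanishes, since $V(0)=0$ and $V'(x)=\EE\log(|x-X|/\tau)=0$ for $|x|\le2\tau$.
The difference $D=X-X'$ is distributed as $4\tau\cos U\cos U'$, so
$\EE(D^2)=\EE(D^2\log(|D|/\tau))=4\tau^2$. Therefore the constant term is
$\frac12\EE\big(D^2(\log(|D|/\tau)-\frac32)\big)=-\tau^2$, and
$J=Q(\delta)-\tau^2$.

Next, split $J$ along unit intervals. A hook $(x,y)$ of the double with $y\ne0$
corresponds to a pair of intervals of weight $1$. A hook $(x,0)$ corresponds to
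the two pairs $(x,0)$ and $(0,-x)$ of weight $\frac12$. The central interval
paired with itself contributes $-(3+2\log\tau)/8$. The mean of $\log(x-y)$ over
two unit intervals at distance $h\ge1$ is
$$\int_0^1(1-v)\log(h^2-v^2)\,dv\ge\log h-(\tfrac32-2\log2)/h^2.$$
Each hook length occurs at most once per row, so at most $2\tau$ times. Hence
$$2\log H(\la)-2M\log\tau\le J+0.75\,\tau+(3+2\log\tau)/8\le J+0.8\,t.$$
Finally, $2M\log\tau-\tau^2\le M\log M-M$ for all $\tau>0$.
\end{proof}

Suppose that $p\nmid H(\la)$ and $M\le N$. Combining \eqref{eq:double},
Lemma~\ref{lem:hook}(c), the bound $r!\ge(r/e)^r$ and the monotonicity of
$s_\eps$, we get
$$\eps\log\frac{n!}{s_\eps(n)}\le E:=Q(\delta)+0.8\,t+(N-M)\log N.$$
Since $n!_p\ge p^{n/p-1}$, inequality~\eqref{eq:W} follows once
\begin{equation}   \label{eq:goal}
 E\le(N/p-2)\log p.
\end{equation}

We now construct such partitions. Fix an integer $1\le a\le p/3$. For
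$j\in\mathbb Z$ put
$$y_j=\lfloor(j+\tfrac12)p/a\rfloor+\tfrac12,\qquad I_j=[y_{j-1},y_j],\qquad
  r_j=\int_{I_j}\rho.$$
Then $I_{j+a}=I_j+p$, and $I_{-j}=-I_j$ because $p$ is odd. Each $|I_j|$ equals
$b:=\lfloor p/a\rfloor$ or $L:=\lceil p/a\rceil$. We choose integers $k_j$ for
$j\ge1$ by one of two rules, breaking ties arbitrarily:
\begin{itemize}
 \item[(A)] $\sum_{i\ge j}k_i$ is a nearest integer to $\sum_{i\ge j}r_i$, for
  all $j\ge1$;
 \item[(B)] $k_j$ is a nearest integer to $r_j$, for all $j\ge1$.
\end{itemize}
As $\rho\le\frac12$ on $[0,\infty)$ and $b\ge3$, both rules give
$0\le k_j\le|I_j|$. Let $\la$ be the strict partition whose parts are the $k_j$
smallest integers in $I_j$, for all $j\ge1$.

A positive nearest integer to $r$ is at most $2r$. So the last non-zero $k_j$ is
at most $2\tau-y_{j-1}$, that is, $\la_1+\frac12\le2\tau$. Let $\delta_0$ be the
piecewise linear function interpolating $\delta$ at the points $y_j$, and put
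$\delta_1=\delta-\delta_0$.

\begin{lem}   \label{lem:constr}
 Let $\tau\le t$.
 \begin{itemize}
  \item[(a)] We have $\|\delta_1\|_\infty\le L/4$ and
   $\|\delta_1'\|_2\le\|\delta'\|_2$.
  \item[(b)] Under rule {\rm(B)}, $p\nmid H(\la)$. The same holds under rule
   {\rm(A)} if $b(p-L)>2\pi t$.
  \item[(c)] Suppose a rule gives $M\ge N$ at $\tau=t$, however ties are broken.
   Then for some $\tau\le t$ it gives a partition with $0\le N-M\le4L$ for rule
   {\rm(A)}, and with $0\le N-M\le4t$ for rule {\rm(B)}.
 \end{itemize}
\end{lem}

\begin{proof}
Put $k_0=|I_0|/2=r_0$ and $k_{-j}=|I_j|-k_j$. Note that also $r_{-j}=|I_j|-r_j$.
For every $j\in\mathbb Z$, the set $S(\la)\cap I_j$ consists of the
$\lfloor k_j\rfloor$ smallest integers in $I_j$.

(a) Both $\eta$ and $\rho$ are non-increasing on $I_j$, with values in $[0,1]$.
So on $I_j$ each of $\int_x^\infty\eta$ and $\int_x^\infty\rho$ lies below its
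chord, by at most $|I_j|/4$. This gives the first bound. The second holds because
$\delta_0'$ is the mean of $\delta'$ on each $I_j$.

(b) We need $k_{j-a}\ge k_j$ whenever $j\ge1$ and $k_j>0$. For such $j$ we have
$y_{j-1}<2\tau$, so $r_{j-a}>r_j$. This settles rule (B). Under rule (A) we have
$|k_i-r_i|\le1$ for all $i$, and $k_0=r_0$. So it suffices to show that
$r_{j-a}-r_j>1$. Let $x\in I_j$. If $x-p\le-2\tau$ then
$\rho(x-p)-\rho(x)\ge\frac12$. Otherwise $[x-p,x]$ meets $[-2\tau,2\tau]$ in an
interval of length at least $p-L$, on which $-\rho'\ge1/(2\pi t)$. Thus
$$r_{j-a}-r_j\ge b\min\{1/2,\,(p-L)/(2\pi t)\}>1.$$

(c) For $j\ge1$ the $r_j$ are continuous and non-decreasing in $\tau$, and vanish
for small $\tau$. As $\tau$ grows to $t$, we may therefore raise the rounded
quantities by $1$, one at a time, while always obeying the rule. Under (A) such a
step moves a part to the next interval or creates a part in $I_1$. Under (B) it
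creates a part smaller than $2t$. So $M$ grows by at most $4L$, respectively
$4t$. Take the last partition with $M\le N$.
\end{proof}

\begin{thm}   \label{thm:large}
 Inequality~\eqref{eq:W} holds for all $n$ if $p>10^{17}$, and for all
 $n\ge10^6p^4$ if $p\ge5$.
\end{thm}

\begin{proof}
First let $p>10^{17}$, so $\log p>39$. By Proposition~\ref{prop:small} we may
assume $4\sqrt N>p-1$. Then \eqref{eq:goal} follows from $E\le38N/p$. Put
$t=1.001\sqrt N$, so that $t>p/4$.

\emph{Case 1: $\sqrt N\le p^{3/2}/10$.} Let
$b'=\max\{3,\lfloor7t/p\rfloor+1\}$ and $a=\lfloor p/b'\rfloor$. As
$b'\le\sqrt p$, we have $b=b'$ and $L\le b+1$. Also
$b(p-L)>0.99\cdot7t>2\pi t$, so we may use rule (A). Then
$\|\delta_0\|_\infty\le\frac12$, and hence
$$\|\delta\|_\infty\le(b+3)/4\le6t/p.$$
At $\tau=t$, Lemma~\ref{lem:hook}(a) gives $M\ge t^2(1-24/p)-1>N$. For the
partition from Lemma~\ref{lem:constr}(c), \eqref{eq:Q} and
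Lemma~\ref{lem:hook}(b) yield
$$Q(\delta)\le\pi\cdot\frac{6t}p\sqrt{4t}\cdot
  \sqrt{\frac{8t}{\pi^2}+\frac{12t}p}\le34\,\frac{t^2}p.$$
Moreover $0.8t\le3.2\,t^2/p$ and $4L\log N\le96(t/p)\log N\le0.1\,t^2/p$. Thus
$E\le37.3\,t^2/p\le38N/p$.

In the other two cases we use rule (B). Put $R=2t+L$. Then $\delta_0$ and
$\delta_1$ vanish outside $[-R,R]$, and $|\delta_0'|\le1/(2b)$. So
$|\delta_0(x)|\le(R-|x|)/(2b)$ on $[-R,R]$. With \eqref{eq:Q} and
Lemma~\ref{lem:constr}(a) this gives
\begin{equation}   \label{eq:B}
 \begin{gathered}
 \Big|\int\delta\Big|\le\frac{R^2}{2b}+\frac{LR}2,\qquad
 Q(\delta_0)\le0.91\,\frac{R^2}{b^2},\\
 Q(\delta_1)\le\frac{\pi L}4\sqrt{2R}\,\|\delta'\|_2.
 \end{gathered}
\end{equation}

\emph{Case 2: $\sqrt N>p^{3/2}/10$.} Take
$a=\lfloor p/\lfloor\sqrt p\rfloor\rfloor$. Then $b=\lfloor\sqrt p\rfloor$ and
$R\le2.003\sqrt N$. By \eqref{eq:B} and Lemma~\ref{lem:hook}(a), $M>N$ at
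$\tau=t$. Lemma~\ref{lem:hook}(b) gives $\|\delta'\|_2^2\le0.812\sqrt N$. Hence
$Q(\delta_0)\le3.7N/p$ and $Q(\delta_1)\le1.42\sqrt{pN}\le14.2N/p$, so
$$Q(\delta)\le(\sqrt{3.7}+\sqrt{14.2})^2N/p\le33N/p.$$
As $0.8t+4t\log N\le N/p$, again $E\le38N/p$.

\emph{Case 3: $p\ge5$ is arbitrary and $N\ge10^6p^4$.} Take $a=1$, so $b=L=p$,
and now let $t=\sqrt{1.7N}$. Then $R\le2.61\sqrt N$. At $\tau=t$ we get
$M\ge1.7N-0.69N>N$. By \eqref{eq:B}, $Q(\delta_0)\le6.2N/p^2\le1.24N/p$. The
trivial bound $\|\delta'\|_2^2\le2R$ gives
$Q(\delta_1)\le4.1p\sqrt N\le0.0041N/p$. Thus $Q(\delta)\le1.4N/p$. Finally
$0.8t+4t\log N\le5.3\sqrt N\log N\le0.03N/p$. So $E\le1.5N/p$, and
\eqref{eq:goal} holds because $\log p>1.6$.
\end{proof}

\subsection{The prime 3}
Now let $p=3$. Characters of defect zero are then so sparse that monotonicity of
$s_\eps$ does not bridge the gaps for moderate $n$. The next lemma does. Its
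factor $j!$ is familiar from the modular branching rules \cite{Kl05}, but we
only need ordinary characters to obtain it.

For $\eps=1$ the node $(x,y)$ has residue $y-x$ modulo $3$. For $\eps=2$ the
$y$th node of a row has residue $1$ if $y\equiv2\pmod3$, and $0$ otherwise. In
both cases the characters whose labels have a given multiset of residues form a
union of blocks \cite{JK81,Hu86,MY86}. For $\eps=2$ the labels of defect zero
are $\kappa(d)=(d,d-3,d-6,\dots)$ with $3\nmid d$.

\begin{lem}   \label{lem:grow}
 Let $\kappa\vdash m$ label a character $\chi$ of defect zero. Suppose that some
 label of size $n=m+j$ arises from $\kappa$ by adding $j$ nodes of one residue.
 Then
 $$\frac{n!}{s_\eps(n)}\le\frac{c_\kappa}{j!}\binom nj\le c_\kappa e^{2\sqrt n},
   \qquad\text{where }c_\kappa:=\frac{m!}{\chi(1)^2}.$$
\end{lem}

\begin{proof}
Let $\mathcal B$ be the union of blocks given by the residues of that label. Let
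$\psi\in\Irr(\mathcal B)$ have label $\la$, and let $z(\psi)$ be the total
multiplicity of the characters labelled by $\kappa$ in the restriction of $\psi$.
We claim that $j!$ divides $z(\psi)$. We may assume $\kappa\subset\la$, and then
all nodes of $\la/\kappa$ have the same residue.

For $\eps=1$ these nodes can be added in any order, so $z(\psi)=j!$. For
$\eps=2$ each old row gains at most two nodes, there are $i\le1$ new rows, of
length $1$, and different rows grow independently. Let $u$ be the number of rows
gaining two nodes. There are $j!/2^u$ orders of adding the nodes. The branching
rule gives $z(\psi)=2^vj!/2^u$ for an integer $v\ge(j-i-1)/2\ge u-\frac12$. So
$v\ge u$, proving the claim.

Every $\vhi\in\IBr(\mathcal B)$ is an integral combination of the reductions of
such $\psi$, and $\chi$ has defect zero. So the corresponding multiplicity
$z(\vhi)$ is divisible by $j!$ as well. It is non-zero for some $\vhi$, and then
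$\vhi(1)\ge j!\,\chi(1)$. This is the first inequality. The second follows from
$\binom nj/j!\le(n^{j/2}/j!)^2$.
\end{proof}

Describe a $3$-core by the first empty positions $x_1<x_2<x_3$ on the three
runners of an abacus, and write it as $[\alpha,\beta]=[x_2-x_1,x_3-x_2]$. Here
$\alpha\equiv\beta\not\equiv0\pmod3$. Its size and its product of hook lengths
are
\begin{equation}   \label{eq:3core}
 M=(\alpha^2+\alpha\beta+\beta^2-3)/9,\qquad H=B(\alpha)B(\beta)B(\alpha+\beta),
\end{equation}
where $B(d)=\prod_{0<i<d/3}(d-3i)^i$. If $x>x'$ are two of the positions and
$x'\equiv x+1\pmod3$, then replacing them by $x+1$ and $x'-1$ adds nodes of a
single residue. For $d\equiv1\pmod3$ this gives the steps
$$[d,d]\to[d+1,d+1]\to[d+3,d]\to[d+4,d+1]\to[d+3,d+3].$$
We use this chain for $\eps=1$. For $\eps=2$ we use the chain
$\kappa(1),\kappa(2),\kappa(4),\kappa(5),\dots$, in which each step also adds
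nodes of a single residue. The double of $\kappa(d)$ is $[d,d+3]$.

\begin{lem}   \label{lem:3est}
 Let $\kappa\vdash m$ lie in the chain for $\eps$, with $\eps m\ge56$. Then
 $\log c_\kappa\le0.051m+1.33\sqrt m-1.5$.
\end{lem}

\begin{proof}
Put $g(d)=\frac{d^2}{18}(\log d-\frac32)-\frac1{12}\log d$. For $d>3$, the second
difference of $\log B$ with step $3$ is $\log d$. That of $g$ is
$$\log d+\int_0^1(1-v)\log\Big(1-\frac{9v^2}{d^2}\Big)dv
  -\frac1{12}\log\Big(1-\frac9{d^2}\Big)\ge\log d,$$
because $\log(1-yv^2)\ge v^2\log(1-y)$. So $\log B-g$ is concave on each non-zero
residue class modulo $3$. Its values at $d=1,4$ and at $d=2,5$ then show that
$$\log B(d)-g(d)\le\begin{cases}0.0445\,d+0.04&\text{if }d\equiv1\pmod3,\\
   0.1461\,d-0.05&\text{if }d\equiv2\pmod3.\end{cases}$$

Let $[\alpha,\beta]$ be $\kappa$ if $\eps=1$, and its double if $\eps=2$. Put
$\gamma=\alpha+\beta$ and $M'=M+\frac13=(\alpha^2+\beta^2+\gamma^2)/18$. The
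three numbers $q_d=d^2/(18M')$, for $d=\alpha,\beta,\gamma$, have sum $1$. They
lie in $[\frac1{10},\frac23]$, since $\alpha,\beta\ge13$ and
$|\alpha-\beta|\le3$. By convexity $\sum q_d\log q_d$ is at most its value at
$(\frac23,\frac7{30},\frac1{10})$, which is less than $-0.84$. Using
$\gamma^2\le12M'$, and then Stirling's formula with $M\ge56$, we find
\begin{align*}
 2\log H&\le M'(\log(18M')-3.84)+0.382\,\gamma\\
  &\le M'\log M'-M'+0.051M'+1.33\sqrt{M'}\\
  &\le\log M!+0.051M+1.33\sqrt M-1.5.
\end{align*}
For $\eps=1$ this is the claim. For $\eps=2$ we have
$c_\kappa\le2H/(2^mm!)\le2H/\sqrt{M!}$. So
$\log c_\kappa\le0.051m+0.95\sqrt m$, which suffices as $m\ge28$.
\end{proof}

\begin{thm}   \label{thm:three}
 Inequality~\eqref{eq:W} holds for $p=3$ and all $n\ge5$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:grow} to the last member $\kappa$ of the chain whose size
$m$ is at most $n$. For $n\ge56$, Lemma~\ref{lem:3est} and Legendre's formula
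give
$$\log\frac{n!}{s_\eps(n)}\le0.051n+3.33\sqrt n-1.5
  \le\frac n2\log3-\log(n+1)\le\log n!_3.$$
Indeed, the middle inequality holds at $n=56$, and the difference of its two
sides increases from there on.

For smaller $n$, Table~\ref{tab:3} gives upper bounds for $c_\kappa$, computed
from \eqref{eq:3core}.
\begin{table}[ht]
\caption{Characters of $3$-defect zero}   \label{tab:3}
$$\begin{array}{cc|ccccccccc}
 \eps=1& m& 14& 16& 21& 24& 30& 33& 40& 44& 52\\
       & c_\kappa\le& 19& 25& 41& 98& 171& 240& 435& 1075& 2019\\
\hline
 \eps=2& m& 12& 15& 22& 26& 35& 40& 51\\
       & c_\kappa\le& 8& 5& 12& 15& 38& 102& 270
\end{array}$$
\end{table}
With these values $c_\kappa\binom nj/j!\le n!_3$ holds for $14\le n\le55$ if
$\eps=1$, and for $12\le n\le55$, $n\ne14$, if $\eps=2$. The tightest case is
$\eps=1$, $n=20$, where it reads $5047\le6561$.

For $\eps=2$ and $n=14$, note that $(8,5,2)$ labels a simple spin module of
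$2.\fS_{15}$ of dimension $513216$. By Frobenius reciprocity $2.\fS_{14}$ has a
simple spin module of dimension at least $513216/15$. So $14!/s_2(14)<75<3^5$.
The remaining cases are read off from \cite{JLPW} for $n\le11$, and from
\cite[Appendix]{Ja78} for $\fS_{12}$ and $\fS_{13}$.
\end{proof}

We can now deduce the results of the introduction. Theorem~\ref{thm:qs} follows
from the classification of finite simple groups. Groups of Lie type and sporadic
groups are covered by Theorems~\ref{thm:def} and~\ref{thm:cross} and
\cite[Prop.~2.1]{TV20}. Alternating groups of degree $n<2p$ have cyclic Sylow
$p$-subgroups. For larger $n$ we use Proposition~\ref{prop:small} and
Theorems~\ref{thm:large} and~\ref{thm:three}.

Proposition~\ref{prop:red} with $C=1$ then gives Theorem~\ref{thm:main} and
Corollary~\ref{cor:all}(a), the prime $2$ being covered by \cite{Ma21}. For
Corollary~\ref{cor:all}(b), choose $C$ with $p^C\ge n!$ for each of the finitely
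many pairs $(n,p)$ excluded in Theorem~\ref{thm:qs}, and apply
Proposition~\ref{prop:red} again.

\begin{thebibliography}{JLPW}

\bibitem[HH92]{HH92} P.~N. Hoffman and J.~F. Humphreys, \emph{Projective
Representations of the Symmetric Groups}. Oxford University Press, 1992.

\bibitem[HW07]{HW07} T. Holm and W. Willems, A local conjecture on Brauer
character degrees of finite groups. \emph{Trans. Amer. Math. Soc.} {\bf359}
(2007), 591--603.

\bibitem[Hu06]{Hu06} J.~E. Humphreys, \emph{Modular Representations of Finite
Groups of Lie Type}. Cambridge University Press, 2006.

\bibitem[Hu86]{Hu86} J.~F. Humphreys, Blocks of projective representations of the
symmetric groups. \emph{J. London Math. Soc. (2)} {\bf33} (1986), 441--452.

\bibitem[Ja78]{Ja78} G.~D. James, \emph{The Representation Theory of the
Symmetric Groups}. Lecture Notes in Math. 682, Springer, 1978.

\bibitem[JK81]{JK81} G. James and A. Kerber, \emph{The Representation Theory of
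the Symmetric Group}. Addison-Wesley, 1981.

\bibitem[JLPW]{JLPW} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An Atlas
of Brauer Characters}. Oxford University Press, 1995.

\bibitem[Kl05]{Kl05} A. Kleshchev, \emph{Linear and Projective Representations of
Symmetric Groups}. Cambridge University Press, 2005.

\bibitem[LZ26]{LZ26} H. Li and K. Zhang, On the sum of squares of irreducible
Brauer character degrees in blocks. Preprint, arXiv:2604.10903.

\bibitem[LS77]{LS77} B.~F. Logan and L.~A. Shepp, A variational problem for
random Young tableaux. \emph{Adv. Math.} {\bf26} (1977), 206--222.

\bibitem[Ma21]{Ma21} G. Malle, On Willems' conjecture on Brauer character
degrees. \emph{Adv. Math.} {\bf380} (2021), 107609. Cited from the version
arXiv:2012.08765.

\bibitem[MY86]{MY86} A.~O. Morris and A.~K. Yaseen, Some combinatorial results
involving shifted Young diagrams. \emph{Math. Proc. Cambridge Philos. Soc.}
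{\bf99} (1986), 23--31.

\bibitem[TV20]{TV20} H.~P. Tong-Viet, Some conjectures on Brauer character
degrees. \emph{J. Algebra} {\bf550} (2020), 210--218.

\bibitem[VK85]{VK85} A.~M. Vershik and S.~V. Kerov, Asymptotic of the largest and
the typical dimensions of irreducible representations of a symmetric group.
\emph{Funct. Anal. Appl.} {\bf19} (1985), 21--31.

\bibitem[Wi05]{Wi05} W. Willems, On degrees of irreducible Brauer characters.
\emph{Trans. Amer. Math. Soc.} {\bf357} (2005), 2379--2387.

\end{thebibliography}

\end{document}
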